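\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\rs}{\mathord{\upharpoonright}}

\begin{document}
\title[Existence of Nodec Groups]
{Existence of Nondiscrete Nodec Groups\\ from One Instance of GCH\\ or an Inaccessible Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondiscrete Hausdorff topological group in which all nowhere dense sets are closed is shown to exist
if $2^\lambda=\lambda^+$ for at least one infinite cardinal $\lambda$, and also if there is an
inaccessible cardinal. Hence a negative answer to the question of Arhangel'skii and Collins on the
existence of such a group in ZFC would require the consistency of large cardinals.
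\end{abstract}

\maketitle

\section{Preliminaries}

A topological space is \emph{nodec} if all of its nowhere dense subsets are closed (and hence
discrete)~\cite{vD}. In 1995 Arhangel'skii and Collins~\cite{AC} asked whether a nondiscrete nodec
topological group can be constructed in ZFC. Malykhin's maximal group~\cite{Malykhin} is an example
under Martin's axiom, and Zelenyuk~\cite{Zel} showed that, under $\mathfrak p=\mathfrak c$, every
nondiscrete metrizable group topology on an Abelian group can be refined to a nondiscrete nodec group
topology.

The other known results point to a negative answer. By a theorem of Protasov, a maximal group yields a
$P$-point ultrafilter (see \cite[Corollary~5.21]{ZelBook}). Reznichenko and Sipacheva~\cite{RS} proved
that if there are no rapid filters, then every countable nondiscrete topological group has a nonclosed
discrete subset; such a subset is nowhere dense. So neither maximal nor countable examples can be
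constructed in ZFC.

We show that uncountable groups behave differently. A nondiscrete nodec group exists as soon as GCH
holds at a single cardinal, and it also exists if there is an inaccessible cardinal. In particular,
there is one in every set-generic extension of a model of GCH, and there is one whenever no inner model
has a measurable cardinal. This falls short of a construction in ZFC alone: we do not decide the
question for models which have no inaccessible cardinals and in which GCH fails everywhere (the latter
is consistent relative to large cardinals~\cite{FW}). The proposition at the end of Section~2 shows
that groups of our type cannot be obtained in all such models without refuting Foreman's maximality
principle.

The construction borrows several ideas. Juh\'asz, Soukup, and Szentmikl\'ossy~\cite{JSS} obtained dense
nodec subspaces of Cantor cubes by recursively altering the members of an independent family; we alter
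linear maps. Naming $2^\kappa$ coordinates by traces of subsets of $\kappa$ goes back to
Hausdorff~\cite{Hausdorff}, and the combination of this device with $\diamondsuit_\kappa$ is the one
used by Habi\v c~\cite{Habic} to construct joint diamond sequences. In the inaccessible case, vectors
take turns in meeting a dense open set, in the spirit of the proof of Mycielski's
theorem~\cite{Mycielski}, and all possible guesses are listed at levels of countable cofinality, as in
Shelah's black boxes.

Topological groups are Hausdorff throughout, and ``inaccessible'' means ``strongly inaccessible.'' The
letter $\kappa$ denotes a regular uncountable cardinal. A \emph{$P_\kappa$-group} is a topological
group in which intersections of fewer than $\kappa$ open sets are open. A \emph{club} is a closed
unbounded set. The principle $\diamondsuit_\kappa$ asserts that there are sets $Z_\delta\subset\delta$,
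$\delta<\kappa$, such that $\{\delta: Z\cap\delta=Z_\delta\}$ is stationary for every
$Z\subset\kappa$. Both $\diamondsuit_\kappa$ and the inaccessibility of $\kappa$ imply
$\kappa^{<\kappa}=\kappa$, and we assume this equality for the rest of the section.

Let $K$ be a finite or countable field, let $G$ be a vector space over $K$ with a basis $T$ of
cardinality $\kappa$, and let $\theta=2^\kappa$. For a set $I$, a \emph{condition} on $I$ is a partial
map $p$ from $I$ to $G$ with $|\dom p|<\kappa$. It determines the \emph{box}
$[p]=\{x\in G^I: p\subset x\}$. The boxes form a base of a topology which makes $G^I$ a
$P_\kappa$-group; we always use this topology. In $G^\kappa$, the boxes $[p]$ with $p\in G^\alpha$,
$\alpha<\kappa$, already form a base. We need two standard facts.
\begin{enumerate}
\item[(B1)] The intersection of at most $\kappa$ dense open subsets of $G^I$ is dense. (Extend a given
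condition step by step, taking unions at limit steps.)
\item[(B2)] Every disjoint family of boxes has cardinality at most $\kappa$
\cite[Chapter~VII, Lemma~6.10]{Kunen}.
\end{enumerate}

A \emph{task} is a pair $(a,O)$, where $a\colon\kappa\to\theta$ is injective and $O$ is a dense open
subset of $G^\kappa$ invariant under multiplication by nonzero scalars. Since $G^\kappa$ has weight
$\kappa$ and $\theta^\kappa=\theta$, there are $\theta$ tasks. We fix a list $(a_\xi,O_\xi)$,
$\kappa\le\xi<\theta$, of all tasks such that
$$
\ran a_\xi\subset\xi\quad\text{for every }\xi.
$$
To obtain it, list each task cofinally often and replace the entries violating this requirement by
$(\mathrm{id}_\kappa,G^\kappa)$. No task is lost, because $\cf\theta>\kappa$.

\section{Statements}

\begin{theorem*}
Suppose that $\kappa$ is inaccessible or $\diamondsuit_\kappa$ holds. Then a vector space $G$ of
dimension $\kappa$ over a finite or countable field admits a topology making it a nondiscrete nodec
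$P_\kappa$-group. In this topology, zero has a base of neighborhoods consisting of subspaces, and a
prescribed basis $T$ of $G$ is dense.
\end{theorem*}

\begin{corollary}\label{c1}
Each of the following assumptions implies that there is a nondiscrete nodec topological group:
\begin{enumerate}
\item[(a)] there is an inaccessible cardinal;
\item[(b)] $2^\lambda=\lambda^+$ for some infinite cardinal $\lambda$;
\item[(c)] there is no inner model with a measurable cardinal.
\end{enumerate}
If it is consistent with ZFC that all nodec groups are discrete, then the existence of a measurable
cardinal $\nu$ of Mitchell order $\nu^{++}$ is consistent with ZFC.
\end{corollary}

\begin{proof}
Case (a) is contained in the theorem. If $\lambda$ is uncountable, then $2^\lambda=\lambda^+$ implies
$\diamondsuit_{\lambda^+}$ by Shelah's theorem~\cite{Shelah}. If $2^\omega=\omega_1$, then
$\mathfrak p=\mathfrak c$, and Zelenyuk's result applies. This settles~(b).

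If (b) fails, then the singular cardinal hypothesis fails at $\beth_\omega$. The failure of this
hypothesis yields an inner model with a measurable cardinal~\cite{DJ}, and its consistency implies
that of a measurable cardinal $\nu$ of Mitchell order $\nu^{++}$~\cite{Gitik}.
\end{proof}

The topology in the theorem is generated by the kernels of linear maps $\varphi_\xi\colon G\to G$,
$\xi<\theta$. Given such maps, we define linear maps $\pi_\xi\colon G\to G^\kappa$ for
$\kappa\le\xi<\theta$ by
$$
\pi_\xi(x)(i)=\varphi_{a_\xi(i)}(x),\qquad i<\kappa.
$$
Note that $\pi_\xi$ depends only on the $\varphi_\eta$ with $\eta<\xi$. The properties which we need are
\begin{equation}\label{eq1}
\begin{aligned}
&\text{for every condition $p$ on $\theta$, there is a $t\in T$}\\
&\text{such that $\varphi_\xi(t)=p(\xi)$ for all $\xi\in\dom p$}
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq2}
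\pi_\xi(\ker\varphi_\xi\setminus\{0\})\subset O_\xi\quad\text{whenever }\kappa\le\xi<\theta.
\end{equation}

\begin{lemma}\label{l1}
If $\diamondsuit_\kappa$ holds, then there are linear maps $\varphi_\xi\colon G\to G$, $\xi<\theta$,
satisfying \eqref{eq1} and \eqref{eq2}.
\end{lemma}

\begin{lemma}\label{l2}
If $\kappa$ is inaccessible, then there are linear maps $\varphi_\xi\colon G\to G$, $\xi<\theta$,
satisfying \eqref{eq1} and \eqref{eq2}.
\end{lemma}

The second lemma is not a special case of the first, since $\diamondsuit_\kappa$ can fail at an
inaccessible cardinal (see, e.g., \cite{GS}). Before turning to the proofs, we draw three more
consequences.

\begin{corollary}\label{c2}
Every set-generic extension of a model of GCH contains a nondiscrete nodec group. In particular, the
existence of such a group implies neither that of a rapid ultrafilter nor that of a $P$-point
ultrafilter, and it is consistent with ZFC that nondiscrete nodec groups exist but none of them is
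countable.
\end{corollary}

\begin{proof}
In such an extension, $2^\lambda=\lambda^+$ for all sufficiently large $\lambda$. The models without
rapid filters~\cite{Miller} and without $P$-points~\cite{Wimmers} can be obtained by set forcing over a
model of GCH. In the former, all countable nodec groups are discrete by~\cite{RS}.
\end{proof}

\begin{corollary}\label{c3}
If $\kappa$ is as in the theorem, then every Abelian group of cardinality at least $\kappa$ admits a
nondiscrete nodec group topology.
\end{corollary}

\begin{proof}
The cardinality of an uncountable Abelian group is the sum of its torsion-free rank and its $q$-ranks
over all primes $q$. Since $\cf\kappa>\omega$, the given group has a subgroup $H$ isomorphic to
$\bigoplus_\kappa\mathbb Z_q$ or to $\bigoplus_\kappa\mathbb Z$. Apply the theorem with $K=\mathbb Z_q$
or $K=\mathbb Q$, respectively, and identify $H$ with the subgroup of $G$ generated by $T$. This
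subgroup is dense and therefore nondiscrete, and subspaces of nodec spaces are nodec. Now declare $H$
to be open.
\end{proof}

\begin{corollary}\label{c4}
The topology in the theorem can be chosen so that it generates a nondiscrete nodec group topology in
every extension by a $\kappa$-c.c.\ forcing.
\end{corollary}

\begin{proof}
The proof of the theorem realizes $G$ as a dense subgroup of $G^\theta$. Let $\dot N$ be a name for a
nowhere dense subset of $G$, and let $p$ be a condition on $\theta$. Recursively choose an increasing
sequence of conditions $p_i\supset p$ and pairwise incompatible elements $q_i$ of the forcing such that
$q_i\Vdash\dot N\cap[p_i]=\varnothing$. This is possible until the $q_i$ form a maximal antichain,
which happens after fewer than $\kappa$ steps. The box $[\bigcup_i p_i]$ is then forced to miss
$\dot N$. Thus, the union $W$ of all boxes forced to miss $\dot N$ is dense and open. The set
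$G\setminus W$ is closed and discrete in the ground model and remains so in the extension, where it
contains $\dot N$.
\end{proof}

Foreman's maximality principle~\cite{FMS} says that every nontrivial forcing adds a real or collapses a
cardinal. To our knowledge, its consistency is still an open problem (see~\cite{GH}). The following
observation, which needs no assumption on cardinal arithmetic, relates it to the case left undecided
here.

\begin{proposition*}
If there is a nondiscrete nodec $P_\kappa$-group of cardinality $\kappa$ for some regular uncountable
$\kappa$, then Foreman's maximality principle fails.
\end{proposition*}

\begin{proof}
Force with the nonempty open subsets of the group. This forcing is atomless and $\kappa^+$-c.c. Take
fewer than $\kappa$ maximal antichains $\mathcal A_i$. The complements of the sets
$\bigcup\mathcal A_i$ are closed and discrete, and so is their union, by the $P_\kappa$-property. Hence
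every nonempty open set contains a point covered by all the $\mathcal A_i$, and this point has a
neighborhood contained in a member of each $\mathcal A_i$. Therefore, no new sequences of ordinals of
length less than $\kappa$ are added. So the forcing adds no reals and preserves all cardinals.
\end{proof}

\section{Proofs}

We begin with the part of the construction common to both lemmas. Fix pairwise distinct sets
$X_\xi\subset\kappa$, $\xi<\theta$. In each of the two proofs, we choose a partition
$T=\bigsqcup_{\delta<\kappa}T_\delta$ with $|T_\delta|<\kappa$ and let $G_\delta$, $\delta\le\kappa$, be
the linear span of $\bigcup_{\gamma<\delta}T_\gamma$. These subspaces form a continuous increasing
chain, and $|G_\delta|<\kappa$ for $\delta<\kappa$.

A \emph{table of height $\delta\le\kappa$} is a sequence $\sigma=(Y_j,d_j)_{j<\delta}$ with
$Y_j\subset\delta$ and $d_j\in G_\delta$. For $\alpha\le\delta$, we put
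$$
\sigma|\alpha=(Y_j\cap\alpha,\,d_j)_{j<\alpha}\in(\mathcal P(\alpha)\times G)^\alpha.
$$
To each $t\in T_\delta$ we shall attach a table $\sigma_t=(Y_j,d_j)_{j<\delta}$ of height $\delta$. For
$\xi<\theta$, we set $\psi_\xi(t)=d_j$, where $j$ is the least index with $Y_j=X_\xi\cap\delta$; if
there is no such index, then $\psi_\xi(t)=0$. In any case, $\psi_\xi(t)\in G_\delta$.

The maps $\varphi_\xi$ are defined by recursion on $\xi$. At step $\xi$, certain vectors of $T$ are
declared \emph{$\xi$-good}, and $\varphi_\xi$ is the linear map such that
$$
\varphi_\xi(t)=
\begin{cases}
\psi_\xi(t)&\text{if $t\in T$ is $\xi$-good},\\
t&\text{if $t\in T$ is not $\xi$-good}.
\end{cases}
$$
For $\xi<\kappa$, all vectors of $T$ are $\xi$-good. For $\xi\ge\kappa$, the definition is different in
the two lemmas and refers to the map $\pi_\xi$, which is already known at step $\xi$. Whatever this
definition is, we have
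\begin{equation}\label{eq3}
\varphi_\xi(G_\delta)\subset G_\delta\quad\text{for all $\xi<\theta$ and $\delta<\kappa$}.
\end{equation}

To obtain \eqref{eq2}, it is enough to verify the following for $\xi\ge\kappa$ and $\delta<\kappa$:
\begin{equation}\label{eq4}
\begin{aligned}
&\text{if $t_1,\dots,t_m\in T_\delta$, $m\ge1$, are distinct and $\xi$-good,}\\
&\text{$c_1,\dots,c_m\in K\setminus\{0\}$, and $y\in G_\delta$,}\\
&\text{then $\pi_\xi(c_1t_1+\dots+c_mt_m+y)\in O_\xi$.}
\end{aligned}
\end{equation}
Indeed, every $x\ne0$ can be written, for some $\delta$, as $c_1t_1+\dots+c_mt_m+y$ with $m\ge1$,
distinct $t_l\in T_\delta$, nonzero $c_l$, and $y\in G_\delta$. Modulo $G_\delta$, the vector
$\varphi_\xi(x)$ is the sum of those $c_lt_l$ for which $t_l$ is not $\xi$-good. Hence
$\varphi_\xi(x)=0$ implies that all $t_l$ are $\xi$-good.

The verification of \eqref{eq1} starts in the same way in both lemmas. Given a condition $p$ on
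$\theta$, choose a set $A\subset\theta$ of cardinality $\kappa$ such that $\dom p\subset A$ and
$\ran a_\xi\subset A$ for all $\xi\in A\setminus\kappa$. Enumerate it without repetitions as
$\{\xi_j:j<\kappa\}$ and put $A_\delta=\{\xi_j:j<\delta\}$. For $\xi\in A\setminus\kappa$, define an
injection $h_\xi\colon\kappa\to\kappa$ by $a_\xi(i)=\xi_{h_\xi(i)}$. Since $\kappa$ is regular, there
is a club $E\subset\kappa$ of limit ordinals $\delta$ with the following properties:
\begin{enumerate}
\item[(C1)] $\dom p\subset A_\delta$ and $\ran p\subset G_\delta$;
\item[(C2)] the sets $X_\xi\cap\delta$, $\xi\in A_\delta$, are pairwise distinct;
\item[(C3)] for $\xi\in A_\delta\setminus\kappa$ and $i<\kappa$, we have $h_\xi(i)<\delta$ if and only
if $i<\delta$.
\end{enumerate}

Suppose that $\delta\in E$ and the table of a vector $t\in T_\delta$ has the form
$(X_{\xi_j}\cap\delta,d_j)_{j<\delta}$, where $d_j=p(\xi_j)$ whenever $\xi_j\in\dom p$. By (C2), we have
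$\psi_{\xi_j}(t)=d_j$ for $j<\delta$. Thus, $t$ is as required in \eqref{eq1}, provided that it is
$\xi$-good for all $\xi\in A_\delta$. We shall prove the latter by induction on $\xi\in A_\delta$ in the
usual order of ordinals. Only $\xi\ge\kappa$ needs to be considered. For such a $\xi$, the induction
hypothesis, property (C3), and the inclusion $\ran a_\xi\subset\xi$ give
\begin{equation}\label{eq5}
\pi_\xi(t)(i)=d_{h_\xi(i)}\quad\text{for all }i<\delta.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l1}]
Let each $T_\delta$ consist of a single vector $t_\delta$. A table of height $\kappa$ can be regarded
as a subset of $(\kappa\times\kappa)\sqcup(\kappa\times G)$, and a bijection of this set onto $\kappa$
maps $(\delta\times\delta)\sqcup(\delta\times G_\delta)$ onto $\delta$ for all $\delta$ in a club.
Hence $\diamondsuit_\kappa$ allows us to choose the tables $\sigma_{t_\delta}$ so that, for every table
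$\sigma$ of height $\kappa$, the set $\{\delta:\sigma|\delta=\sigma_{t_\delta}\}$ is stationary.

For $\xi\ge\kappa$, we declare $t_\delta$ to be $\xi$-good if
$$
\pi_\xi(t_\delta+y)\in O_\xi\quad\text{for all }y\in G_\delta.
$$
Then \eqref{eq4} holds, because $O_\xi$ is invariant under nonzero scalars.

Let $p$, $A$, and $E$ be as above. For $\xi\in A\setminus\kappa$, the map $g\mapsto g\circ a_\xi$ from
$G^A$ to $G^\kappa$ is continuous and open, so the preimage of a dense open set is dense and open. By
(B1), there is a $g\in G^A$ extending $p$ such that
$$
g\circ a_\xi+\pi_\xi(y)\in O_\xi\quad\text{for all $\xi\in A\setminus\kappa$ and $y\in G$}.
$$
The sets $O_\xi$ are open. Therefore, all $\delta$ in some club $C\subset E$ satisfy
\begin{equation}\label{eq6}
\bigl[(g\circ a_\xi+\pi_\xi(y))\rs\delta\bigr]\subset O_\xi
\quad\text{for all $\xi\in A_\delta\setminus\kappa$ and $y\in G_\delta$}.
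\end{equation}
Put $d_j=g(\xi_j)$ and choose $\delta\in C$ with
$\sigma_{t_\delta}=(X_{\xi_j}\cap\delta,d_j)_{j<\delta}$. At step $\xi\in A_\delta\setminus\kappa$ of
the induction, \eqref{eq5} says that $\pi_\xi(t_\delta)$ and $g\circ a_\xi$ agree below $\delta$, and
\eqref{eq6} shows that $t_\delta$ is $\xi$-good. This proves \eqref{eq1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
Now we cannot guess a table, so we use all of them. Since $\kappa$ is inaccessible, there are fewer
than $\kappa$ tables of height $\delta$ whenever $\delta<\kappa$ and $|G_\delta|<\kappa$. Well-order
$T$ in type $\kappa$ and recursively cut it into consecutive intervals $T_\delta$ admitting a bijection
$t\mapsto\sigma_t$ of $T_\delta$ onto the set of all tables of height $\delta$.

The difficulty is that \eqref{eq4} now involves several vectors of the same level. We arrange that, on
a suitable interval of coordinates, one of them steers the sum into $O_\xi$, while the others vanish.
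Which vector acts is determined by the cofinality of the left endpoint of the interval. For this
purpose, we fix three kinds of objects.

First, for each $\delta<\kappa$ of cofinality $\omega$, we fix a sequence
$0=\delta_0<\delta_1<\cdots$ with supremum $\delta$.

Second, there are $\kappa$ quadruples $(\alpha,Y,s,y)$ with $\alpha<\kappa$, $Y\subset\alpha$,
$s\in(\mathcal P(\alpha)\times G)^\alpha$, and $y\in G$. We assign to them pairwise distinct infinite
regular cardinals $\mu(\alpha,Y,s,y)<\kappa$.

Third, for $\kappa\le\xi<\theta$ and $\beta<\kappa$, we fix a map $r_{\xi,\beta}$ from an interval
$[\beta,\beta')$, where $\beta<\beta'<\kappa$, to $G$ such that
\begin{equation}\label{eq7}
[v\cup r_{\xi,\beta}]\subset O_\xi\quad\text{for every }v\in(G_\beta)^\beta.
\end{equation}
To find it, run through the fewer than $\kappa$ maps $v$. At each step, use the fact that $O_\xi$ is
dense and open to lengthen the current map $r$ so that $[v\cup r]\subset O_\xi$; take unions at limit
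steps.

\smallskip
\emph{Good vectors.} Let $\xi\ge\kappa$, let $t\in T_\delta$, and put $u=\pi_\xi(t)$. We declare $t$ to
be $\xi$-good if $\cf\delta=\omega$ and there are ordinals $\varepsilon<\delta$ and
$\gamma_n\in[\delta_n,\delta_{n+1}]$, $n\in\omega$, with the three properties below. Here $n$ is called
\emph{active} if $\gamma_n>\delta_n$.
\begin{enumerate}
\item[(G1)] Infinitely many $n$ are active. For any $\alpha<\delta$ and $y\in G_\delta$, all
sufficiently large active $n$ satisfy
$$
\cf\gamma_n>\mu(\alpha,X_\xi\cap\alpha,\sigma_t|\alpha,y).
$$
\item[(G2)] For all sufficiently large $n$, we have $u(i)\in G_{\gamma_n}$ if $i<\gamma_n$ and $u(i)=0$
if $\gamma_n\le i<\delta_{n+1}$.
\item[(G3)] For all sufficiently large active $n$, there is a club $C_n$ in $\gamma_n$ such that every
$\beta\in C_n$ has the following properties: $u\rs\beta\in(G_\beta)^\beta$;
$\dom r_{\xi,\beta}\subset\gamma_n$; and if $\cf\beta=\mu(\alpha,X_\xi\cap\alpha,s,y)$ with
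$\varepsilon\le\alpha<\beta$ and $y\in G_\beta$, then, for all $i\in\dom r_{\xi,\beta}$,
$$
u(i)=
\begin{cases}
r_{\xi,\beta}(i)-\pi_\xi(y)(i)&\text{if }s=\sigma_t|\alpha,\\
0&\text{if }s\ne\sigma_t|\alpha.
\end{cases}
$$
\end{enumerate}
This completes the definition of the maps $\varphi_\xi$.

\smallskip
\emph{Verification of \eqref{eq4}.} Let $x=c_1t_1+\dots+c_mt_m+y$ be as in \eqref{eq4}. Put
$u_l=\pi_\xi(t_l)$, and let $\varepsilon^l$, $\gamma_n^l$, and $C_n^l$ witness that $t_l$ is
$\xi$-good. The tables $\sigma_{t_l}$ are distinct, and $\delta$ is a limit ordinal. Hence there is an
$\alpha<\delta$ above all $\varepsilon^l$ for which the $\sigma_{t_l}|\alpha$ are distinct. Choose an
$n$ which is active for at least one $t_l$ and is so large that $\alpha<\delta_n$, $y\in G_{\delta_n}$,
the conclusions of (G2) and (G3) apply to all $t_l$ (the latter to those for which $n$ is active), and
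$$
\cf\gamma_n^l>\mu(\alpha,X_\xi\cap\alpha,\sigma_{t_l}|\alpha,c_l^{-1}y)
\quad\text{whenever }\gamma_n^l>\delta_n.
$$
Let $\gamma=\max_l\gamma_n^l$ and $L=\{l:\gamma_n^l=\gamma\}$; then $\delta_n<\gamma\le\delta_{n+1}$.
After renumbering, we have $1\in L$. Replacing $x$ by $c_1^{-1}x$, we can assume that $c_1=1$.

The cofinality of $\gamma$ exceeds the infinite regular cardinal
$\mu_1=\mu(\alpha,X_\xi\cap\alpha,\sigma_{t_1}|\alpha,y)$. Therefore, $\bigcap_{l\in L}C_n^l$ is a club
in $\gamma$, and it contains an ordinal $\beta$ such that $\cf\beta=\mu_1$, $\beta>\delta_n$, and
$\beta>\gamma_n^l$ for all $l\notin L$.

If $i<\beta$, then $u_l(i)\in G_\beta$ for every $l$, by (G3) for $l\in L$ and by (G2) for $l\notin L$.
Moreover, $\pi_\xi(y)(i)\in G_\beta$ by \eqref{eq3}. Thus, $\pi_\xi(x)\rs\beta\in(G_\beta)^\beta$.

Now let $i\in\dom r_{\xi,\beta}\subset[\beta,\gamma)$. By (G3), we have
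$u_1(i)=r_{\xi,\beta}(i)-\pi_\xi(y)(i)$. For $l\in L\setminus\{1\}$, the same property gives
$u_l(i)=0$, because $\sigma_{t_1}|\alpha\ne\sigma_{t_l}|\alpha$. For $l\notin L$, we have $u_l(i)=0$ by
(G2). Hence $\pi_\xi(x)$ extends $r_{\xi,\beta}$, and $\pi_\xi(x)\in O_\xi$ by \eqref{eq7}.

\smallskip
\emph{Verification of \eqref{eq1}.} Let $p$, $A$, and $E$ be as at the beginning of the section. Since
$\kappa$ is inaccessible, there is a club $C\subset E$ all of whose elements $\delta$ satisfy two more
conditions:
\begin{enumerate}
\item[(C4)] if $\xi\in A_\delta\setminus\kappa$ and $\beta<\delta$, then
$\dom r_{\xi,\beta}\subset\delta$ and $\ran r_{\xi,\beta}\subset G_\delta$;
\item[(C5)] if $\alpha\le\beta<\delta$, $Y\subset\alpha$,
$s\in(\mathcal P(\alpha)\times G_\beta)^\alpha$, and $y\in G_\beta$, then $\mu(\alpha,Y,s,y)<\delta$.
\end{enumerate}
For $\beta\in C$, let $\beta^*$ be the next element of $C$. We refer to the intervals
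$[\beta,\beta^*)$ as \emph{blocks}.

Choose limit points $\eta_0<\eta_1<\cdots$ of $C$ below $\kappa$ with $\cf\eta_{k+1}>\eta_k$, and put
$\delta=\sup_k\eta_k\in C$. Let $\gamma_n$ be the largest $\eta_k$ in $(\delta_n,\delta_{n+1}]$ if
there is one, and let $\gamma_n=\delta_n$ otherwise. Infinitely many $n$ are active, and $\cf\gamma_n$
tends to $\delta$ along them. For active $n$, the set $C_n=C\cap(\delta_n,\gamma_n)$ is a club in
$\gamma_n$, and $\beta^*<\gamma_n$ for all $\beta\in C_n$. Let $B$ be the union of these sets $C_n$.

We define vectors $d_j$, $j<\delta$, by recursion, one block at a time. For $j<\min C$, put
$d_j=p(\xi_j)$ if $\xi_j\in\dom p$ and $d_j=0$ otherwise; by (C1), this takes care of all of $p$.
Suppose that $\beta\in C\cap\delta$ and the $d_j$ with $j<\beta$ are defined. We say that $\beta$
\emph{serves} $\xi$ if
\begin{itemize}
\item $\beta\in B$ and $\cf\beta=\mu(\alpha,Y,s,y)$, where $\alpha<\beta$ and $y\in G_\beta$;
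\item $s=(X_{\xi_j}\cap\alpha,d_j)_{j<\alpha}$;
\item there is a $k<\beta$ with $X_{\xi_k}\cap\alpha=Y$, and, for the least such $k$, we have
$\xi=\xi_k\ge\kappa$.
\end{itemize}
Both the quadruple and $\xi$ are uniquely determined by $\beta$. If $\beta$ serves $\xi$, then
$\dom r_{\xi,\beta}\subset[\beta,\beta^*)$ by (C4), and $h_\xi$ maps $[\beta,\beta^*)$ injectively into
itself by (C3). In this case, we put
$$
d_{h_\xi(i)}=r_{\xi,\beta}(i)-\pi_\xi(y)(i)\quad\text{for }i\in\dom r_{\xi,\beta}
$$
and $d_j=0$ for all other $j\in[\beta,\beta^*)$. If $\beta$ serves no $\xi$, then we put $d_j=0$ on the
whole block.

By (C1), (C4), and \eqref{eq3}, we have $d_j\in G_\beta$ whenever $j<\beta\le\delta$ and $\beta\in C$.
In particular, $(X_{\xi_j}\cap\delta,d_j)_{j<\delta}$ is a table of height $\delta$, so it equals
$\sigma_t$ for some $t\in T_\delta$. It remains to carry out the induction step, that is, to deduce from
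\eqref{eq5} that $t$ is $\xi$-good for a given $\xi=\xi_k\in A_\delta\setminus\kappa$.

Put $u=\pi_\xi(t)$ and choose $\varepsilon\in C$ with $k<\varepsilon<\delta$. By (C3), the map $h_\xi$
sends $[0,\varepsilon)$ into itself and each block $[\beta,\beta^*)$ with $\beta\ge\varepsilon$ into
itself. Hence \eqref{eq5} implies that
\begin{enumerate}
\item[(i)] $u\rs\beta\in(G_\beta)^\beta$ for all $\beta\in C$ with $\varepsilon\le\beta<\delta$;
\item[(ii)] if $\varepsilon\le i<\delta$ and $u(i)\ne0$, then $i\in[\beta,\beta^*)$ for some
$\beta\in B$.
\end{enumerate}
We check (G1)--(G3) for this $\varepsilon$ and for the $\gamma_n$ and $C_n$ defined above.

Given $\alpha<\delta$ and $y\in G_\delta$, take $\beta\in C\cap\delta$ with $\alpha\le\beta$ and
$y\in G_\beta$. Then $\sigma_t|\alpha\in(\mathcal P(\alpha)\times G_\beta)^\alpha$, whence
$\mu(\alpha,X_\xi\cap\alpha,\sigma_t|\alpha,y)<\delta$ by (C5). Since $\cf\gamma_n$ tends to $\delta$
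along the active $n$, we obtain (G1).

Suppose that $\delta_n\ge\varepsilon$, $i<\delta_{n+1}$, and $u(i)\ne0$. If $i<\varepsilon$, then
$i<\gamma_n$ and $u(i)\in G_\varepsilon\subset G_{\gamma_n}$. Otherwise, by (ii), we have
$i\in[\beta,\beta^*)$, where $\beta\in C_{n'}$ for some active $n'$. Since
$\delta_{n'}<\beta\le i<\delta_{n+1}$, it follows that $n'\le n$. Thus,
$i<\beta^*<\gamma_{n'}\le\gamma_n$, and $u(i)\in G_{\beta^*}\subset G_{\gamma_n}$ by (i). This
proves (G2).

Finally, let $n$ be active, let $\delta_n\ge\varepsilon$, and let $\beta\in C_n$. The first two
requirements of (G3) follow from (i) and from the inclusions
$\dom r_{\xi,\beta}\subset[\beta,\beta^*)\subset\gamma_n$. Suppose that
$\cf\beta=\mu(\alpha,X_\xi\cap\alpha,s,y)$, where $\varepsilon\le\alpha<\beta$ and $y\in G_\beta$.
Property (C2) of $\varepsilon$ shows that $k$ is the least index $j$ with
$X_{\xi_j}\cap\alpha=X_\xi\cap\alpha$. If $s=\sigma_t|\alpha$, then $\beta$ serves $\xi$, and
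\eqref{eq5} gives $u(i)=r_{\xi,\beta}(i)-\pi_\xi(y)(i)$ for $i\in\dom r_{\xi,\beta}$. If
$s\ne\sigma_t|\alpha$, then $\beta$ serves no ordinal, so the $d_j$ vanish on $[\beta,\beta^*)$, and so
does $u$. This proves (G3). Thus, $t$ is $\xi$-good, and \eqref{eq1} follows.
\end{proof}

\begin{proof}[Proof of the theorem]
Take the maps $\varphi_\xi$ provided by Lemma~\ref{l1} or Lemma~\ref{l2} and consider the linear map
$$
\Phi\colon G\to G^\theta,\qquad\Phi(x)=(\varphi_\xi(x))_{\xi<\theta}.
$$
We claim that
\begin{equation}\label{eq8}
\begin{aligned}
&\text{for every dense open set $W\subset G^\theta$, there is a $\xi<\theta$}\\
&\text{such that $\Phi(\ker\varphi_\xi\setminus\{0\})\subset W$.}
\end{aligned}
\end{equation}
Let $\mathcal A$ be a maximal disjoint family of boxes contained in $W$. Its union is dense, and
$|\mathcal A|\le\kappa$ by (B2). Hence there is an injection $a\colon\kappa\to\theta$ whose range
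contains $\dom p$ for all $[p]\in\mathcal A$. The set $\bigcup\mathcal A$ is the preimage of an open set
$O'\subset G^\kappa$ under the continuous surjection $z\mapsto z\circ a$, and so $O'$ is dense. The set
$O=\bigcap_{c\in K\setminus\{0\}}cO'$ is open, because $K$ is at most countable, and dense by (B1).
Thus, $(a,O)$ is a task, say $(a_\xi,O_\xi)$. If $x\in\ker\varphi_\xi\setminus\{0\}$, then
$\Phi(x)\circ a=\pi_\xi(x)\in O$ by \eqref{eq2}, whence $\Phi(x)\in W$. This proves \eqref{eq8}.

Applying \eqref{eq8} to $W=G^\theta\setminus\{0\}$, we see that $\Phi$ is injective. Give $G$ the
topology in which $\Phi$ is an embedding. Then $G$ is a Hausdorff $P_\kappa$-group, and the
intersections of fewer than $\kappa$ subspaces $\ker\varphi_\xi$ form a base at zero. By \eqref{eq1},
the set $\Phi(T)$ is dense in $G^\theta$. Hence $T$ is dense in $G$, and $G$ is nondiscrete, because
$G^\theta$ has no isolated points.

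Let $N\subset G$ be nowhere dense, and let $g\in G$. The set $\Phi(N-g)$ is nowhere dense in $\Phi(G)$
and therefore in $G^\theta$. Applying \eqref{eq8} to the complement of its closure, we find a $\xi$
such that $\ker\varphi_\xi\cap(N-g)\subset\{0\}$. The neighborhood $g+\ker\varphi_\xi$ of $g$ thus
contains no point of $N$ other than, possibly, $g$ itself. Since $g$ was arbitrary, $N$ is closed and
discrete.
\end{proof}

\end{document}
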